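\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremcited}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oL}{\overline{L}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ord}{\mathrm{ord}}
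\newcommand{\wid}{\mathrm{wd}}

\title{Gorenstein surfaces which are not quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum homogeneous space is a right coideal subalgebra of a Hopf algebra over which the latter is faithfully flat. Kr\"ahmer and Tabiri have asked which affine varieties arise in this way. Singularities can occur, and the Gorenstein property has been expected to be necessary. We show that it is not sufficient, and that no local condition can answer the question. We give an explicit irreducible local complete intersection surface which is not a quantum homogeneous space of any Hopf algebra, and two smooth quantum homogeneous surfaces whose disjoint union is not one. The obstruction is a growth law for the powers of the canonical module, which holds on every Gorenstein quantum homogeneous surface.
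\end{abstract}

\maketitle

\section{Introduction}

An affine variety with a transitive action of an affine algebraic group $G$ can be described by its coordinate ring. This is a right coideal subalgebra of the Hopf algebra $\cO(G)$, and $\cO(G)$ is faithfully flat over it. Upon replacing $\cO(G)$ by an arbitrary Hopf algebra $H$, one arrives at the notion of a quantum homogeneous space $B\subseteq H$. Its algebraic theory was developed by Takeuchi \cite{Takeuchi}, Masuoka and Wigner \cite{MasuokaWigner} and M\"uller and Schneider \cite{MuellerSchneider}. The best known examples are noncommutative deformations of classical spaces, such as the spheres of Podle\'s \cite{Podles}.

It may also happen that $B$ is commutative while $H$ is not. In that case $B$ defines an ordinary variety with a transitive quantum symmetry, and such a variety can be singular. The cusps $y^m=x^n$ appear in a construction of Goodearl and Zhang \cite[Construction 1.2]{GoodearlZhang}. The nodal cubic was treated by Kr\"ahmer and Tabiri \cite{KraehmerTabiri}, and later with a smaller Hopf algebra by Kr\"ahmer and Martins \cite{KraehmerMartins}. Brown and Tabiri \cite{BrownTabiri} have added the curves $f(y)=g(x)$ for which each of $f$ and $g$ has degree at most five or is a power of the variable. Both \cite{KraehmerTabiri} and \cite{BrownTabiri} pose the general problem of deciding which affine varieties are quantum homogeneous spaces.

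The known restrictions are of a homological nature. They have been obtained under additional hypotheses on $H$ or $B$, by Kr\"ahmer \cite{Kraehmer}, Liu and Wu \cite{LiuWu} and Brown and Gilmartin \cite{BrownGilmartin}. In \cite[Section 0.3]{BrownTabiri} it is suggested that a commutative quantum homogeneous space must always be Gorenstein. In view of the examples above, one is led to ask whether conversely every Gorenstein affine variety of pure dimension is a quantum homogeneous space, or at least whether the property depends only on the singularities. The difficulty in ruling out a given variety is that $H$ is arbitrary. It need not be noetherian or of finite growth, and its finite-dimensional modules need not separate its elements.

In this paper we will answer both questions in the negative. The simplest irreducible example is the surface with coordinate ring
\begin{equation}\label{intro example}
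\K[x+xy]+(x^2y-1)\,\K[x,y]\ \subset\ \K[x,y].
\end{equation}
Its only singularities are normal crossings and two pinch points, so it is a local complete intersection. It belongs to a family of surfaces $X_{p,q}$, indexed by coprime positive integers, which all have the same normalization and the same analytic singularities. We will prove in Theorem \ref{theorem pinched planes} that $X_{p,q}$ is a quantum homogeneous space if and only if $p=q=1$. Smoothness does not suffice either. By Theorem \ref{theorem smooth}, the surfaces
\[
\Aff^2\qquad\text{and}\qquad\Sigma=(\PP^1\times\PP^1)\setminus\{(u,v):v=u^2\}
\]
are both quantum homogeneous spaces, whereas their disjoint union is not. To our knowledge, these are the first Gorenstein varieties of pure dimension which are shown not to be quantum homogeneous spaces.

Both results follow from one estimate. A coaction of $H$ on the coordinate ring of a surface $X$ preserves a finite-dimensional generating space, and hence determines a projective closure of $X$. We measure a line bundle $L$ on $X$ by its width $\wid(L)$, which records how large the degrees must be in order to generate both $L$ and its inverse. The Hodge index theorem bounds the width from below in terms of an intersection number $\|L\|$. Our main result, Theorem \ref{theorem width}, states that on a quantum homogeneous surface the equivariant line bundles attain this bound up to a constant. For the canonical module $\omega$ of a Gorenstein surface this yields
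\begin{equation}\label{intro law}
\wid(\omega^{n})=\frac{2\|\omega\|}{\sqrt{d}}\,n+O(1),
\end{equation}
where $\|\omega\|$ and the degree $d$ can be computed on any one irreducible component of $X$.

The proof starts from an equivariant extension of $L$ to the projective closure. We improve it by elementary modifications along the divisor at infinity, in the manner of Langton \cite{Langton}. The point is that these modifications can be defined by global sections alone, so that they respect the coaction of any Hopf algebra. Each of them decreases a positive definite quadratic form, until the extension has nearly the same slope on all curves at infinity. The Riemann--Roch theorem then provides sections of small degree, and homogeneity forces these to generate $L$.

We do not obtain a complete list of quantum homogeneous spaces. In particular, it remains open whether every smooth \emph{connected} affine variety is one. For surfaces, we will reduce (\ref{intro law}) to a necessary condition on the nef cone of a compactification in Corollary \ref{corollary nef}.

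Section \ref{section preliminaries} collects the prerequisites on Hopf modules and on surfaces, and introduces the width. The main estimate is derived in Section \ref{section width}. There we construct the modifications in Subsections \ref{subsection extensions} and \ref{subsection modifications}, iterate them in Subsection \ref{subsection balanced} and turn to the canonical module in Subsection \ref{subsection canonical}. Section \ref{section examples} contains the examples.

\section{Comodule algebras and their compactifications}
\label{section preliminaries}

We work over an algebraically closed field $\K$ of characteristic 0. An affine variety is a reduced affine scheme of finite type over $\K$, not necessarily irreducible. It is a surface if all its irreducible components have dimension two. Throughout, $H$ is a Hopf algebra with coproduct $\Delta$, counit $\epsilon$ and antipode $S$. We do not assume $S$ to be bijective.

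\subsection{Quantum homogeneous spaces and Hopf modules}

All comodules are right $H$-comodules, and we write $\rho(v)=v_{(0)}\otimes v_{(1)}$ for the coaction. A comodule algebra $B$ is called \emph{simple} if every nonzero subcomodule $J\subseteq B$ satisfies $JB=B$. For commutative $B$ this means that $0$ and $B$ are the only ideals which are subcomodules.

\begin{definition}[\cite{KraehmerTabiri,BrownTabiri}]
An affine variety is a \emph{quantum homogeneous space} if its coordinate ring is isomorphic to a subalgebra $B$ of some Hopf algebra $H$, such that $\Delta(B)\subseteq B\otimes H$ and $H$ is faithfully flat as a left and as a right $B$-module.
\end{definition}

Left coideal subalgebras give the same varieties, as one sees by passing to $H^{\mathrm{op,cop}}$. Our negative results will use only the following well-known consequence of the definition.

\begin{lemma}\label{lemma simple}
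If $B\subseteq H$ is a right coideal subalgebra and $H$ is faithfully flat as a left $B$-module, then $B$ is a simple comodule algebra.
\end{lemma}
\begin{proof}
Let $J\subseteq B$ be a nonzero subcomodule. Any $b\in J$ satisfies $b=\epsilon(b_{(1)})b_{(2)}$ with $b_{(1)}\in J$, so we can choose $b\in J$ with $\epsilon(b)\neq0$. As $\epsilon(b)=b_{(1)}S(b_{(2)})$ lies in $JH$, we find $(B/JB)\otimes_BH=H/JH=0$. Hence $JB=B$.
\end{proof}

A \emph{Hopf module} over a comodule algebra $R$ is a right $R$-module $M$ with a coaction such that $\rho(ua)=\rho(u)\rho(a)$ for $u\in M$ and $a\in R$. In the graded setting, we require the homogeneous components to be subcomodules. The next lemma is standard, see for instance \cite{CaenepeelGuedenon}.

\begin{lemma}\label{lemma Hom}
Let $M$ and $N$ be graded Hopf modules over a graded comodule algebra $R$, with $M$ finitely generated. For any $m\in\Z$, the space $\Hom_R(M,N)_m$ of homomorphisms of degree $m$ is a comodule in such a way that the evaluation $\Hom_R(M,N)_m\otimes M\to N$ is a map of comodules.
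\end{lemma}
\begin{proof}
For $f\in\Hom_R(M,N)_m$, consider the map
\[
u\mapsto f(u_{(0)})_{(0)}\otimes f(u_{(0)})_{(1)}S(u_{(1)}).
\]
By the antipode axiom it is an $R$-linear map $M\to N\otimes H$ of degree $m$, where $R$ acts on the first factor only. Since $M$ is finitely generated, it is given by an element $f_{(0)}\otimes f_{(1)}$ of $\Hom_R(M,N)_m\otimes H$. This defines a coaction because $S$ reverses the coproduct. Finally,
\[
f_{(0)}(u_{(0)})\otimes f_{(1)}u_{(1)}=f(u_{(0)})_{(0)}\otimes f(u_{(0)})_{(1)}S(u_{(1)})u_{(2)}=\rho(f(u)).\qedhere
\]
\end{proof}

\subsection{The geometry at infinity}
\label{subsection geometry}

Until the end of Section \ref{section width}, we fix a surface $X$ whose coordinate ring $B$ is an $H$-comodule algebra. We also fix a finite-dimensional subcomodule $W\subset B$ which contains $1$ and generates $B$. One always exists, as a comodule is the union of its finite-dimensional subcomodules. The Rees algebra
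\[
R=\bigoplus_{m\geq0}W^mz^m\subset B[z^{\pm1}]
\]
is a graded comodule algebra with $\rho(z)=z\otimes1$. The reduced projective surface $\oX=\mathrm{Proj}\,R$ contains $X$ as a dense open subset. Its complement is the support of the ample Cartier divisor $D=\{z=0\}$, and $\cO_{\oX}(1)=\cO_{\oX}(D)$.

Let $\nu:Y\to\oX$ be the normalization. Fix an irreducible component $X_0$ of $X$, let $Y_0$ be the corresponding component of $Y$ and let $\pi:Z\to Y_0$ be a projective resolution. We write $A$ for the pullback of $D$ to any of $Y$, $Y_0$ and $Z$. On $Y_0$ it decomposes into prime divisors as
\[
A=\sum_{i\in I}e_iD_i,
\]
and we denote by $\tD_i\subset Z$ the strict transform of $D_i$. The \emph{degree} of $X_0$ is the positive integer $d=A^2$, computed on $Z$.

Besides the Hodge index and Riemann--Roch theorems on $Z$, we will need the following two results.

\begin{theoremcited}[{\cite{Mumford}}]\label{theorem Mumford}
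The intersection form on the $\pi$-exceptional curves is negative definite. For any Weil divisor $\Gamma$ on $Y_0$ there is a unique $\Q$-divisor $\pi^*\Gamma$ on $Z$ which pushes forward to $\Gamma$ and is orthogonal to these curves. This pullback is linear and local on $Y_0$, preserves effectivity, and is the usual one on Cartier divisors.
\end{theoremcited}

\begin{theoremcited}[{\cite[Corollary 2.68]{KollarMori}}]\label{theorem vanishing}
Let $P$ be a divisor on $Z$ such that $P-K_Z$ has nonnegative degree on every $\pi$-exceptional curve. Then $R^1\pi_*\cO_Z(P)=0$.
\end{theoremcited}

It follows from Theorem \ref{theorem Mumford} that $\pi_*\cO_Z(\lfloor\pi^*\Gamma\rfloor)=\cO_{Y_0}(\Gamma)$. Note also that $\pi^*\Gamma-\lfloor\pi^*\Gamma\rfloor$ is exceptional with coefficients in $[0,1)$. Its class therefore lies in a bounded subset, independent of $\Gamma$, of the space $N^1(Z)$ of real divisors modulo numerical equivalence.

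Let $Z^\circ\subset Z$ be the preimage of $X$. Let $\fd\subseteq N^1(Z)$ be spanned by the curves at infinity, i.e.\ by the components of $Z\setminus Z^\circ$. It contains $A$. By the Hodge index theorem, $|\xi|=\sqrt{-\xi^2}$ is a Euclidean norm on $A^\perp$, and there is an orthogonal decomposition
\[
N^1(Z)=\fd^\perp\oplus\mathbb{R}A\oplus(\fd\cap A^\perp).
\]
Let $L$ be an invertible $B$-module. Let $P$ be a $\Q$-divisor on $Z$ whose restriction to $Z^\circ$ is an integral divisor representing the pullback of $L$. We decompose its class as
\begin{equation}\label{decomposition}
P\equiv\oL+tA+\gamma,\qquad\oL\in\fd^\perp,\quad t\in\mathbb{R},\quad\gamma\in\fd\cap A^\perp.
\end{equation}
Two choices of $P$ differ by a principal divisor and a divisor at infinity, so $\oL$ depends only on $L$.

\begin{definition}
The \emph{norm} of $L$ on $X_0$ is $\|L\|=|\oL|$. The \emph{width} $\wid(L)$ is the least integer $N\geq0$ for which there are finite-dimensional subspaces $U\subset L$ and $U'\subset L^{-1}$ with
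\[
U'U\subseteq W^N\qquad\text{and}\qquad U'UB=B.
\]
\end{definition}

The width does not depend on $X_0$. The norm satisfies $\|L^n\|=|n|\,\|L\|$, and it vanishes if $L$ becomes trivial on the normalization of $X_0$.

\begin{remark}\label{remark norm}
Pullback under a birational morphism preserves orthogonality to the curves at infinity. By passing to a common blow-up, one sees that the norm does not depend on $W$ or $Z$. If $X_0$ is smooth, it can be computed on any smooth projective compactification of $X_0$.
\end{remark}

The following bound makes no use of the coaction.

\begin{lemma}\label{lemma lower bound}
Let $L$ be an invertible $B$-module and $N=\wid(L)$. There are nef divisors $P_\pm$ on $Z$ with
\[
P_\pm\equiv\pm\oL+t_\pm A+\gamma_\pm,\qquad\gamma_\pm\in\fd\cap A^\perp,
\]
such that $t_\pm\geq0$, $t_++t_-\leq N$ and $d\,t_\pm^2\geq\|L\|^2+|\gamma_\pm|^2$. In particular, $\wid(L)\geq2\|L\|/\sqrt d$.
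\end{lemma}
\begin{proof}
View $L$ as a fractional ideal and choose $U$ and $U'$ as in the definition. They generate $L$ and $L^{-1}$, and their elements restrict to rational functions on $Z$. Let $P_+$ and $P_-$ be the smallest divisors for which $U$ and $U'$ respectively consist of sections of $\cO_Z(P_+)$ and $\cO_Z(P_-)$. On $Z^\circ$ they represent $L$ and $L^{-1}$. Their linear systems have no fixed components, so they are nef, and $U'U\subseteq W^N$ gives $P_++P_-\leq NA$. Intersecting with $A$ yields $t_\pm\geq0$ and $t_++t_-\leq N$. The remaining inequality states that $P_\pm^2\geq0$.
\end{proof}

\section{The width of a Hopf module}
\label{section width}

We will now bound the width from above in case $L$ is an \emph{invertible Hopf module}, i.e.\ a Hopf module over $B$ which is invertible as a $B$-module. All constants in this section may depend on the data fixed in Subsection \ref{subsection geometry}, but not on $L$.

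\subsection{Invariant extensions}
\label{subsection extensions}

We regard $L$ as a fractional ideal of $B$, and write $\jmath:X\to\oX$ for the inclusion. An \emph{extension} of $L$ is a coherent subsheaf $\cM\subset\jmath_*L$ with $\cM|_X=L$. We identify $\cM(m)$ with the extension $\cM(mD)$, and set
\[
H^0_*(\cM)=\bigoplus_{m\in\Z}H^0(\oX,\cM(m))\,z^m\subset L[z^{\pm1}].
\]
There is a unique Weil divisor $\Gamma=\Gamma(\cM)$ on $Y$ such that $\cM\cO_Y=\cO_Y(\Gamma)$ outside a finite set. Over $X$ this equality holds everywhere, since $L$ is invertible. We have $\cM\subseteq\nu_*\cO_Y(\Gamma)$, which shows that $H^0_*(\cM)$ is a finitely generated $R$-module.

Two operations on extensions will be used. The \emph{saturation} $\cM^{\mathrm{sat}}$ consists of the local sections of $\jmath_*L$ which lie in $\cM$ outside a finite set. It is contained in $\nu_*\cO_Y(\Gamma)$, so it is an extension with the same divisor $\Gamma$. We call $\cM$ \emph{saturated} if $\cM=\cM^{\mathrm{sat}}$. Next, for $k\geq1$ and $m\in\Z$, put $\cN=\cM/\cM(-k)$. The \emph{modification} $\cM_{k,m}$ is the preimage in $\cM$ of the image of the evaluation map
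\begin{equation}\label{evaluation}
H^0(\oX,\cN(m))\otimes\cO_{\oX}(-m)\to\cN.
\end{equation}
It satisfies $\cM(-k)\subseteq\cM_{k,m}\subseteq\cM$.

\begin{definition}
An extension of $L$ is \emph{invariant} if it is the sheaf associated to a finitely generated graded Hopf submodule of the $R$-module $L[z^{\pm1}]$.
\end{definition}

\begin{lemma}\label{lemma invariant}
Every invertible Hopf module has an invariant extension. If $\cM$ is invariant, then $H^0_*(\cM)$ is a Hopf submodule of $L[z^{\pm1}]$, and both $\cM_{k,m}$ and $\cM^{\mathrm{sat}}$ are invariant.
\end{lemma}
\begin{proof}
If $U\subset L$ is a finite-dimensional subcomodule which generates $L$, then $UR$ defines an invariant extension.

Let $\cM$ be associated to the Hopf submodule $M$. Then $H^0_*(\cM)$ consists of the $u\in L[z^{\pm1}]$ with $uR_{\geq r}\subseteq M$ for some $r$. For such $u$ and $a\in R_{\geq r}$ we have
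\[
u_{(0)}a\otimes u_{(1)}=\rho(ua_{(0)})\,(1\otimes S(a_{(1)}))\in M\otimes H.
\]
Hence $H^0_*(\cM)$ is a subcomodule.

The sheaf $\cN$ is associated to the Hopf module $N=M/z^kM$, and
\[
H^0(\oX,\cN(m))=\varinjlim_r\Hom_R(R_{\geq r},N)_m.
\]
The image of (\ref{evaluation}) is therefore associated to the sum of the images of all homomorphisms $R_{\geq r}\to N$ of degree $m$, for all $r$. By Lemma \ref{lemma Hom} this sum is a graded Hopf submodule of $N$. Its preimage in $M$ defines $\cM_{k,m}$.

Finally, choose $k\geq1$ with $\cM^{\mathrm{sat}}\subseteq\cM(k)$. The extension $\cM(k)$ is invariant, being associated to $z^{-k}M$. The sheaf $\cM^{\mathrm{sat}}/\cM$ is the largest subsheaf of $\cM(k)/\cM$ with finite support. The quotient $\cM(k)/\cM^{\mathrm{sat}}$ has no associated closed points, so its sufficiently negative twists have no global sections. Since a sheaf with finite support is globally generated, we obtain $\cM^{\mathrm{sat}}=\cM(k)_{k,m}$ for $m\ll0$.
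\end{proof}

To return from $Y$ to $\oX$, we will use an element of the conductor. The ring $\widetilde R=\bigoplus_{m\geq0}H^0(Y,mA)z^m$ is the normalization of $R$. So we can fix an integer $g\geq0$ and a non-zero-divisor $\kappa\in W^g$ with
\begin{equation}\label{conductor}
\kappa z^g\widetilde R\subseteq R.
\end{equation}
Then $\kappa\,\nu_*\cO_Y\subseteq\cO_{\oX}(g)$. For any saturated extension $\cM$ with divisor $\Gamma$ and any $m\in\Z$, this implies
\begin{equation}\label{conductor sheaf}
\kappa\,\nu_*\cO_Y(\Gamma+mA)\subseteq\cM(m+g).
\end{equation}
Indeed, the inclusion holds over $X$, and it holds outside a finite set. We write $\theta_i=\ord_{D_i}(\kappa)+ge_i\geq0$ for the order of vanishing of $\kappa z^g$ along $D_i$.

\subsection{The effect of a modification}
\label{subsection modifications}

From now on we only keep track of the restriction of $\Gamma$ to $Y_0$, which we denote by the same letter. Rational functions on $Y_0$ are extended by zero to the other components of $Y$. The \emph{slopes} of $\cM$ are the numbers
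\[
\mu_i=\frac{\pi^*\Gamma\cdot\tD_i}{A\cdot\tD_i},\qquad i\in I.
\]
The denominators are positive because $A$ is ample on $Y_0$. The next proposition shows that a modification lowers $\Gamma$ by the full amount along the curves of low slope. Along those of high slope, it lowers $\Gamma$ by an amount which is bounded independently of $k$.

\begin{proposition}\label{proposition modification}
For any $k\geq1$ there is a constant $N_k>0$ with the following property. Let $\cM$ be a saturated extension with divisor $\Gamma$ and slopes $\mu_i$, and let $m\in\Z$. Then
\[
\Gamma(\cM_{k,m})=\Gamma-\sum_{i\in I}b_iD_i,\qquad0\leq b_i\leq ke_i,
\]
and the coefficients satisfy
\begin{enumerate}[(a)]
\item $b_i=ke_i$ if $\mu_i+m\leq-N_k$,
\item $b_i\leq\theta_i$ if $\mu_i+m\geq N_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The bounds $0\leq b_i\leq ke_i$ follow from $\cM(-k)\subseteq\cM_{k,m}\subseteq\cM$. Fix a finite affine open cover $\{V_\alpha\}$ of $\oX$. A global section of $\cN(m)=\cM(m)/\cM(m-k)$ is given by a family
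\begin{equation}\label{family}
u_\alpha\in H^0(V_\alpha,\cM(m))\quad\text{with}\quad u_\alpha-u_\beta\in H^0(V_\alpha\cap V_\beta,\cM(m-k)).
\end{equation}
On $V_\alpha$, the sheaf $\cM_{k,m}(m)$ is generated by $\cM(m-k)$ and the members $u_\alpha$ of all such families.

(a) Suppose that $b_i<ke_i$. Then there is a family (\ref{family}) in which some $u_\alpha$, viewed as a section of $\cO_{Y_0}(\Gamma+mA)$, vanishes to an order $a<ke_i$ along $D_i$. The differences $u_\alpha-u_\beta$ vanish there to order at least $ke_i$. Hence the order equals $a$ for every $\alpha$ such that $V_\alpha$ meets $\nu(D_i)$. On $Z$, the $u_\alpha$ are thus local sections of $\cO_Z(\lfloor\pi^*\Gamma\rfloor+mA-a\tD_i)$, and their restrictions to $\tD_i$ glue to a nonzero global section. It follows that
\[
0\leq(\lfloor\pi^*\Gamma\rfloor+mA-a\tD_i)\cdot\tD_i.
\]
The right-hand side differs from $(\mu_i+m)\,A\cdot\tD_i$ by an amount which is bounded in terms of $k$. This proves (a) for $N_k$ large enough.

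(b) By negative definiteness, we can fix an effective exceptional divisor $E$ such that $\lfloor\pi^*\Gamma\rfloor-E-K_Z$ has nonnegative degree on all exceptional curves, for all $\Gamma$ simultaneously. Set
\[
P=\lfloor\pi^*\Gamma\rfloor-E+(m-g-k)A,\qquad F=ke_i\tD_i.
\]
Theorem \ref{theorem vanishing} gives $R^1\pi_*\cO_Z(P)=0$. The sheaf $\cO_Z(P+F)/\cO_Z(P)$ has a filtration whose successive quotients are the line bundles $\cO_{\tD_i}(P+l\tD_i)$, for $1\leq l\leq ke_i$. Their degrees again differ from $(\mu_i+m)\,A\cdot\tD_i$ by an amount which is bounded in terms of $k$. If $\mu_i+m\geq N_k$ with $N_k$ large enough, each of them has a nonzero section and vanishing $H^1$. Consequently $\cO_Z(P+F)/\cO_Z(P)$ has a global section which generates it at the generic point of $\tD_i$.

As $R^1\pi_*\cO_Z(P)=0$, this section lifts to a section $v_\alpha$ of $\cO_Z(P+F)$ over the preimage of each $V_\alpha$. The differences $v_\alpha-v_\beta$ are sections of $\cO_Z(P)$. Now $F\leq kA$, with equality along $\tD_i$. So the $v_\alpha$ are local sections of $\cO_{Y_0}(\Gamma+(m-g)A)$ which do not vanish along $D_i$, and their differences lie in $\cO_{Y_0}(\Gamma+(m-g-k)A)$. By (\ref{conductor sheaf}), the elements $u_\alpha=\kappa v_\alpha$ form a family as in (\ref{family}). They vanish to order exactly $\theta_i$ along $D_i$, and hence $b_i\leq\theta_i$.
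\end{proof}

\subsection{Balanced extensions}
\label{subsection balanced}

For an extension $\cM$ with divisor $\Gamma$, let us apply (\ref{decomposition}) to write
\begin{equation}\label{decomposition Gamma}
\pi^*\Gamma\equiv\oL+tA+\gamma.
\end{equation}
We call $|\gamma|$ the \emph{imbalance} of $\cM$.

\begin{proposition}\label{proposition balanced}
There is a constant $c_1$ such that every invertible Hopf module has a saturated invariant extension of imbalance at most $c_1$.
\end{proposition}
\begin{proof}
Let $\fd_0$ be the subspace of $\fd\cap A^\perp$ orthogonal to the $\pi$-exceptional curves at infinity. It contains the class $\gamma$ in (\ref{decomposition Gamma}), since $\pi^*\Gamma$, $\oL$ and $A$ are all orthogonal to these curves. It also contains the orthogonal projection $\delta_i$ of $\pi^*D_i$ to $A^\perp$. For any $\gamma\in\fd_0$, put
\[
\sigma_i=\frac{\gamma\cdot\tD_i}{A\cdot\tD_i},\qquad n_i=e_i\,A\cdot\tD_i.
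\]
The $n_i$ are positive integers with sum $d$. Moreover,
\begin{equation}\label{mean zero}
\gamma\cdot e_i\delta_i=n_i\sigma_i,\qquad\sum_{i\in I}n_i\sigma_i=\gamma\cdot A=0.
\end{equation}
If all $\sigma_i$ are equal, then they vanish, so that $\gamma\in\fd\cap\fd^\perp=0$. Thus $\max_i\sigma_i-\min_i\sigma_i$ is a norm on $\fd_0$. Looking at the largest gap between consecutive values $\sigma_i$, we obtain a constant $\eta>0$ with the following property. For every nonzero $\gamma\in\fd_0$ there is a partition of $I$ into nonempty sets $I_-$ and $I_+$ with
\begin{equation}\label{gap}
\sigma_j-\sigma_i\geq\eta|\gamma|\qquad\text{for all }i\in I_-,\ j\in I_+.
\end{equation}
Together with (\ref{mean zero}), this yields
\begin{equation}\label{descent direction}
\gamma\cdot\sum_{i\in I_-}e_i\delta_i=\sum_{i\in I_-}n_i\sigma_i=\frac1d\sum_{i\in I_-}\sum_{j\in I_+}n_in_j(\sigma_i-\sigma_j)\leq-\frac{\eta}{d}\,|\gamma|.
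\end{equation}

We now fix the constants. Choose $k\geq1$ with $k\eta/d\geq1+\sum_i\theta_i|\delta_i|$, let $N_k$ be as in Proposition \ref{proposition modification}, and set
\[
c_0=k\sum_{i\in I}e_i|\delta_i|,\qquad c_1=\max\left(\frac{2N_k+1}{\eta},\ \frac{c_0^2+1}{2}\right).
\]
By Lemma \ref{lemma invariant}, $L$ has a saturated invariant extension $\cM$. Suppose its imbalance $|\gamma|$ exceeds $c_1$. Its slopes are $\mu_i=t+\sigma_i$, because $\oL\cdot\tD_i=0$. By (\ref{gap}) there is an integer $m$ with $\mu_i+m\leq-N_k$ for $i\in I_-$ and $\mu_i+m\geq N_k$ for $i\in I_+$.

The extension $(\cM_{k,m})^{\mathrm{sat}}$ is saturated and invariant. By Proposition \ref{proposition modification}, its class in $\fd_0$ is $\gamma-\zeta$, where
\[
\zeta=k\sum_{i\in I_-}e_i\delta_i+\sum_{i\in I_+}b_i\delta_i,\qquad0\leq b_i\leq\min(\theta_i,ke_i).
\]
We have $|\zeta|\leq c_0$. By (\ref{descent direction}), the Cauchy--Schwarz inequality and the choice of $k$, we also have $\gamma\cdot\zeta\leq-|\gamma|$. Since the intersection form is negative definite on $A^\perp$, this gives
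\[
|\gamma-\zeta|^2=|\gamma|^2+2\,\gamma\cdot\zeta+|\zeta|^2\leq|\gamma|^2-2|\gamma|+c_0^2\leq|\gamma|^2-1.
\]
After finitely many such steps the imbalance is at most $c_1$.
\end{proof}

A balanced extension and its dual both have sections in low degree.

\begin{proposition}\label{proposition sections}
There is a constant $c$ with the following property. For every invertible Hopf module $L$ there are an integer $N$ with $0\leq N\leq2\|L\|/\sqrt d+c$ and finite-dimensional subspaces $U\subset L$ and $U'\subset L^{-1}$, such that $U'U$ is a nonzero subcomodule of $W^N$.
\end{proposition}
\begin{proof}
Take $\cM$ as in Proposition \ref{proposition balanced}, with $\Gamma$, $t$ and $\gamma$ as in (\ref{decomposition Gamma}). For integers $m_\pm$ consider the divisors $P_\pm=\lfloor\pm\pi^*\Gamma\rfloor+m_\pm A$. Since $|\gamma|\leq c_1$, we can write
\[
P_\pm-\tfrac12K_Z\equiv\pm\oL+(m_\pm\pm t+a_\pm)A+\xi_\pm,
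\]
where $a_\pm\in\mathbb{R}$ and $\xi_\pm\in A^\perp$ are bounded by constants. The Riemann--Roch theorem gives
\[
\chi(P_\pm)\geq\tfrac12\left(d\,(m_\pm\pm t+a_\pm)^2-(\|L\|+|\xi_\pm|)^2\right)-\tfrac18K_Z^2+\chi(\cO_Z).
\]
Hence there is a constant $c_2$ such that $\chi(P_\pm)>0$ and $(K_Z-P_\pm)\cdot A<0$ whenever $m_\pm\pm t\geq\|L\|/\sqrt d+c_2$. As $A$ is nef, the second inequality implies $H^2(Z,P_\pm)=0$. Taking $m_\pm$ minimal, we obtain nonzero sections
\[
v_\pm\in H^0(Y_0,\pm\Gamma+m_\pm A),\qquad m_++m_-\leq\frac{2\|L\|}{\sqrt d}+2c_2+2.
\]

By Lemma \ref{lemma invariant}, $M=H^0_*(\cM)$ is a finitely generated graded Hopf module. By (\ref{conductor sheaf}), the element $\kappa v_+z^{m_++g}$ lies in $M$. Furthermore $v_-z^{m_-}M\subseteq\widetilde R$, so by (\ref{conductor}) multiplication with $\kappa v_-z^{m_-+g}$ is a homomorphism $M\to R$. Set
\[
U=M_{m_++g},\qquad U'=\Hom_R(M,R)_{m_-+g},\qquad N=m_++m_-+2g.
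\]
Upon putting $z=1$, these finite-dimensional spaces embed in $L$ and $L^{-1}$. The product $U'U$ is the image of the evaluation map $U'\otimes U\to R_N\cong W^N$, so it is a subcomodule by Lemma \ref{lemma Hom}. It contains $\kappa^2v_+v_-$, which is nonzero on $X_0$. In particular $N\geq0$, and we can take $c=2c_2+2+2g$.
\end{proof}

This brings us to the main estimate.

\begin{theorem}\label{theorem width}
Let the coordinate ring $B$ of a surface $X$ be a simple comodule algebra over a Hopf algebra, and let $W\ni1$ be a finite-dimensional generating subcomodule. Let $X_0$ be an irreducible component of $X$, of degree $d$. Then there is a constant $c$ such that every invertible Hopf module $L$ satisfies
\[
\frac{2\|L\|}{\sqrt d}\leq\wid(L)\leq\frac{2\|L\|}{\sqrt d}+c,
\]
where $\|L\|$ is the norm of $L$ on $X_0$.
\end{theorem}
\begin{proof}
The lower bound is Lemma \ref{lemma lower bound}. Since $B$ is simple, the nonzero subcomodule $U'U$ in Proposition \ref{proposition sections} satisfies $U'UB=B$. This gives the upper bound.
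\end{proof}

\subsection{Powers of the canonical module}
\label{subsection canonical}

Theorem \ref{theorem width} only restricts $X$ once we know some Hopf modules which exist for every coaction. These are supplied by the canonical module $\omega$. For smooth quantum homogeneous spaces, a Hopf bimodule structure twisted by $S^2$ was found on a Hochschild cohomology group by Kr\"ahmer \cite[Corollary 2]{Kraehmer}. As we have to allow singularities, we will work with local cohomology instead, as was done for Hopf actions in \cite{KKZ}.

For a comodule $V$, let $V^\sharp$ be the same space with the coaction $(\mathrm{id}\otimes S^2)\circ\rho$. Since $S^2$ is a bialgebra endomorphism, this operation is compatible with tensor products. In particular, $R^\sharp$ and $B^\sharp$ are comodule algebras.

\begin{proposition}\label{proposition canonical}
If $X$ is Gorenstein, then $\omega^n$ admits the structure of a Hopf module over $B$ for every $n\geq1$.
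\end{proposition}
\begin{proof}
Let $R^*=\bigoplus_m\Hom_\K(R_m,\K)$ be the graded dual of $R$, with the coaction
\[
f_{(0)}(a)\,f_{(1)}=f(a_{(0)})\,S(a_{(1)}).
\]
For $b\in R$, let $(bf)(a)=f(ab)$ and $(fb)(a)=f(ba)$. We compute
\begin{align*}
f_{(0)}(b_{(0)}a)\,f_{(1)}b_{(1)}&=f(b_{(0)}a_{(0)})\,S(a_{(1)})S(b_{(1)})b_{(2)}=f(ba_{(0)})\,S(a_{(1)}),\\
f_{(0)}(ab_{(0)})\,S^2(b_{(1)})f_{(1)}&=f(a_{(0)}b_{(0)})\,S^2(b_{(2)})S(b_{(1)})S(a_{(1)})=f(a_{(0)}b)\,S(a_{(1)}).
\end{align*}
Hence $R^*$ is an $(R^\sharp,R)$-bimodule in the category of comodules. For $r\geq1$, the bar complex with terms
\[
(R/R_{\geq r})^\sharp\otimes(R^\sharp)^{\otimes i}\otimes R^*,\qquad i\geq0,
\]
is a complex of such bimodules, with $R^\sharp$ acting on the first factor and $R$ on the last. So its homology $T_r=\mathrm{Tor}_3^R(R/R_{\geq r},R^*)$ is such a bimodule too, and the maps $T_{r+1}\to T_r$ preserve this structure. As $R$ is commutative, both actions coincide with the usual $R$-module structure on $T_r$.

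The module $T_r$ is the graded dual of the finite-dimensional module $\Ext^3_R(R/R_{\geq r},R)$. The graded dual $\Omega$ of the local cohomology $H^3_{R_{\geq1}}(R)$ is therefore given by $\Omega_m=\varprojlim_r(T_r)_m$. Each $\Omega_m$ is finite-dimensional. For large $r$ it thus maps isomorphically onto the intersection of the images of the maps $(T_{r'})_m\to(T_r)_m$, $r'\geq r$, and this intersection is a subcomodule. We obtain a coaction on $\Omega_m$ which does not depend on $r$. It makes $\Omega$ an $(R^\sharp,R)$-bimodule in the category of comodules, as can be tested in $T_r$ for large $r$.

Write $R$ as a quotient of the polynomial ring $\Pi=\mathrm{Sym}(W)$, in $l+1$ variables. Graded local duality \cite[Section 3.6]{BrunsHerzog} identifies $\Omega$ with $\Ext_\Pi^{l-2}(R,\Pi)$ up to a shift. Putting $z=1$ is exact on graded modules, so
\[
\Omega/(z-1)\Omega\cong\Ext^{l-2}_{\Pi/(z-1)}(B,\Pi/(z-1))\cong\omega.
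\]
Since $\rho(z)=z\otimes1$, we conclude that $\omega$ is a $(B^\sharp,B)$-bimodule in the category of comodules, with both actions equal to the usual one. In particular it is a Hopf module over $B$. If $\omega^n$ is a Hopf module over $B$, then $(\omega^n)^\sharp$ is one over $B^\sharp$. It follows that $\omega^{n+1}\cong(\omega^n)^\sharp\otimes_{B^\sharp}\omega$ is a Hopf module over $B$.
\end{proof}

Combining Lemma \ref{lemma simple}, Theorem \ref{theorem width} and Proposition \ref{proposition canonical}, we arrive at the growth law announced in the introduction.

\begin{theorem}\label{theorem growth law}
Let $X$ be a Gorenstein surface which is a quantum homogeneous space, or more generally whose coordinate ring is a simple comodule algebra. For every finite-dimensional generating subcomodule $W\ni1$ and every irreducible component $X_0$, of degree $d$, one has
\[
\wid(\omega^n)=\frac{2\|\omega\|}{\sqrt d}\,n+O(1)\qquad\text{as }n\to\infty,
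\]
where $\|\omega\|$ is the norm on $X_0$. In particular, if $\omega$ becomes trivial on the normalization of one component of $X$, then the widths $\wid(\omega^n)$ are bounded.
\end{theorem}

\section{Applications to the question of Kr\"ahmer and Tabiri}
\label{section examples}

We will now exhibit surfaces which violate Theorem \ref{theorem growth law} for every choice of $W$. To see that their local structure is not the cause, we first need some positive examples for comparison.

\subsection{Double covers of homogeneous spaces}

Let $G$ be an affine algebraic group with a reductive closed subgroup $G_0$. For a character $\chi$ of $G_0$, let $\cO(G)_\chi$ consist of the functions with $\phi(g_0g)=\chi(g_0)\phi(g)$ for $g_0\in G_0$ and $g\in G$. This is a right coideal of $\cO(G)$, and $\cO(G)_1=\cO(G_0\backslash G)$. The map $G\to G_0\backslash G$ is a $G_0$-torsor between affine varieties. Hence $\cO(G)$ is faithfully flat over $\cO(G)_1$, and $\cO(G)_\chi$ is the module of sections of a homogeneous line bundle. Multiplication gives
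\[
\cO(G)_\chi\cO(G)_{\chi'}=\cO(G)_{\chi\chi'},\qquad\cO(G)\otimes_{\cO(G)_1}\cO(G)_\chi\cong\cO(G).
\]
The Hopf algebra in the next proof is modelled on the twisted supergroups of Andruskiewitsch, Etingof and Gelaki \cite{AEG}.

\begin{proposition}\label{proposition double cover}
For any $f\in\cO(G)_{\chi^{-2}}$, the algebra
\[
B=\cO(G)_1\oplus\cO(G)_\chi\,w\ \subseteq\ \cO(G)[w]/(w^2-f)
\]
is a right coideal subalgebra of a Hopf algebra which is faithfully flat over $B$ on both sides.
\end{proposition}
\begin{proof}
Choose a basis $\phi_1,\dots,\phi_r$ of a nonzero finite-dimensional right coideal contained in $\cO(G)_{\chi^{-1}}$, large enough that $f=\sum_{i,j}Q_{ij}\phi_i\phi_j$ for a symmetric matrix $Q$ over $\K$. Write $\Delta(\phi_j)=\sum_i\phi_i\otimes u_{ij}$ and $u=(u_{ij})$, and set $\beta=uQu^T-Q$. Then
\begin{equation}\label{cocycle}
\Delta(\beta_{ij})=\beta_{ij}\otimes1+\sum_{k,l}u_{ik}u_{jl}\otimes\beta_{kl},\qquad S(\beta)=-u^{-1}\beta\,(u^{-1})^T.
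\end{equation}
Let $H$ be the Clifford algebra over $\cO(G)$ with generators $a,y_1,\dots,y_r$ and relations
\[
a^2=1,\qquad ay_i+y_ia=0,\qquad y_iy_j+y_jy_i=2\beta_{ij}.
\]
We extend the Hopf structure of the central subalgebra $\cO(G)$ by taking $a$ grouplike and
\[
\Delta(y_i)=y_i\otimes a+\sum_ju_{ij}\otimes y_j,\qquad\epsilon(y_i)=0,\qquad S(y_i)=-\sum_jS(u_{ij})\,y_ja.
\]
In the anticommutator of $\Delta(y_i)$ and $\Delta(y_j)$ the mixed terms cancel, since $a$ anticommutes with every $y_l$. The first identity in (\ref{cocycle}) thus shows that $\Delta$ respects the relations. The second one shows that $S$ extends to an antihomomorphism. The Hopf algebra axioms are immediate on the generators.

Choose $w_0\in\K$ with $w_0^2=\epsilon(f)$ and put $w=w_0a+\sum_i\epsilon(\phi_i)y_i$. Using $\phi_j=\sum_i\epsilon(\phi_i)u_{ij}$, we find
\[
w^2=f,\qquad\Delta(w)=w\otimes a+\sum_j\phi_j\otimes y_j.
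\]
The element $w$ is nonzero, so it is part of a basis of the $\K$-span of $a,y_1,\dots,y_r$. The ordered monomials in such a basis, for any order, form an $\cO(G)$-basis of $H$. Hence $H$ is free on both sides over the subalgebra $\cO(G)\oplus\cO(G)w\cong\cO(G)[w]/(w^2-f)$. This subalgebra equals $\cO(G)\otimes_{\cO(G)_1}B$, so it is faithfully flat over $B$. Finally, $B$ is a right coideal because $\cO(G)_\chi\,\phi_j\subseteq\cO(G)_1$.
\end{proof}

\subsection{Irreducible surfaces}

Let $p$ and $q$ be coprime positive integers and put $h=x^py^q-1$. The curve $C=\{h=0\}\subset\Aff^2$ has coordinate ring $\K[t^{\pm1}]$, where $x=t^q$ and $y=t^{-p}$. We glue it to itself along the involution $t\mapsto t^{-1}$.

\begin{definition}
The surface $X_{p,q}$ has coordinate ring
\[
B_{p,q}=\{f\in\K[x,y]:f|_C\in\K[t+t^{-1}]\}.
\]
\end{definition}

The ring (\ref{intro example}) is $B_{2,1}$. As a $B_{p,q}$-module, $\K[x,y]$ is generated by $1$ and a lift of $t$. So $B_{p,q}$ is finitely generated by the Artin--Tate lemma. Since it contains $h\K[x,y]$, its normalization is $\K[x,y]$.

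The surface $X_{p,q}$ is smooth away from the image of $C$, which is an affine line. At the image of a point with $t\neq\pm1$, two smooth branches cross normally. At $t=\pm1$, choose local coordinates $(\xi,h)$ on $\Aff^2$ with $\xi|_C=(t\mp1)/(t\pm1)$. The involution changes the sign of $\xi|_C$. The completed local ring is therefore $\K[[\xi^2,h,\xi h]]$, which is a pinch point. These singularities do not depend on $p$ and $q$, and they are hypersurface singularities. In particular, $X_{p,q}$ is Gorenstein.

For $a\in\Z$, consider the $B_{p,q}$-module
\[
L_a=\{f\in\K[x,y]:f|_C\in t^a\,\K[t+t^{-1}]\}.
\]

\begin{lemma}\label{lemma canonical pinched}
The modules $L_a$ are invertible, $L_aL_b=L_{a+b}$, and $\omega\cong L_{p-q}$.
\end{lemma}
\begin{proof}
Clearly $L_aL_b\subseteq L_{a+b}$. The ideal $L_aL_{-a}$ of $L_0=B_{p,q}$ contains $h^2\K[x,y]$. It also contains an element $e$ with $e|_C=1$, namely a product of lifts of $t^a$ and $t^{-a}$. Thus it contains $1=(e-1)^2+e(2-e)$. So $L_a$ is invertible, and $L_{a+b}=L_{a+b}L_{-b}L_b\subseteq L_aL_b$.

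The canonical module consists of the forms $f\,dx\wedge dy/h$, with $f\in\K[x,y]$, whose residue along $C$ changes sign under the gluing involution \cite[Proposition 5.8]{Kollar}. From $dx\wedge dh=qx^py^{q-1}\,dx\wedge dy$, we see that this residue equals
\[
\pm f\,\frac{y\,dx}{q}\Big|_C=\pm f|_C\,t^{q-p}\,\frac{dt}{t}.
\]
Since $dt/t$ changes sign, the condition is that $f|_C\,t^{q-p}\in\K[t+t^{-1}]$.
\end{proof}

\begin{theorem}\label{theorem pinched planes}
The irreducible local complete intersection surface $X_{p,q}$ is a quantum homogeneous space if and only if $p=q=1$. In all other cases, $B_{p,q}$ is not a simple comodule algebra for any coaction of any Hopf algebra.
\end{theorem}
\begin{proof}
Suppose first that $p=q=1$, and put $s=x+y$. Then $\K[x,y]=\K[s,h]\oplus\K[s,h](x-y)$, and the involution acts on $C$ by interchanging $x$ and $y$. Hence
\[
B_{1,1}=\K[s,h]\oplus\K[s,h]\,w,\qquad w=h(x-y),\qquad w^2=h^2(s^2-4h-4).
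\]
Proposition \ref{proposition double cover} applies, with $G$ the additive group $\K^2$ and $G_0$ trivial.

In the remaining cases $p\neq q$, and by symmetry we may assume that $p>q$. Suppose that $B_{p,q}$ is a simple comodule algebra. Choose $W$ as in Subsection \ref{subsection geometry}, and let $\delta$ be the largest total degree of a polynomial in $W$. Every line bundle on the normalization $\Aff^2$ is trivial. By Theorem \ref{theorem growth law} and Lemma \ref{lemma canonical pinched}, the widths of the modules $L_{n(p-q)}$, $n\geq1$, are therefore bounded.

On the other hand, let $a>0$ and $N=\wid(L_a)$, and take $U\subset L_a$ and $U'\subset L_{-a}$ as in the definition of the width. Since $U'U$ generates the unit ideal, there are $u\in U$ and $u'\in U'$ with $uu'|_C\neq0$. A nonzero element of $t^a\K[t+t^{-1}]$ involves a power of $t$ with exponent at least $a$. The monomial $x^iy^j$ restricts to $t^{qi-pj}$, so $\deg u\geq a/q$. As $u'$ is a nonzero polynomial and $uu'\in W^N$, we find
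\[
N\delta\geq\deg(uu')\geq\deg u\geq a/q.
\]
Thus $\wid(L_a)\geq a/(q\delta)$ is unbounded, which is a contradiction.
\end{proof}

\begin{remark}
The same argument, with Proposition \ref{proposition sections} in place of Theorem \ref{theorem growth law}, shows where homogeneity fails. If $p\neq q$, then every coaction on $B_{p,q}$ preserves a nonzero ideal which vanishes on the singular curve. For $p=q=1$, a quantum symmetry can move this curve.
\end{remark}

\subsection{Smooth surfaces}

Let $\Sigma$ be the complement in $\PP^1\times\PP^1$ of the graph $\{v=u^2\}$. Denote by $F_1$ and $F_2$ the classes of the lines on which $u$ and $v$ respectively are constant. The graph has the ample class $2F_1+F_2$, so $\Sigma$ is a smooth affine surface.

\begin{theorem}\label{theorem smooth}
The surfaces $\Aff^2$ and $\Sigma$ are quantum homogeneous spaces, but the smooth surface $\Aff^2\sqcup\Sigma$ is not. In particular, being a quantum homogeneous space is not a Zariski local property of surfaces.
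\end{theorem}
\begin{proof}
The plane is an algebraic group. The map $(u,v)\mapsto(u^2,v)$ presents $\Sigma$ as a finite flat double cover of the complement of the diagonal in $\PP^1\times\PP^1$. This complement is $G_0\backslash G$, with $G=\mathrm{SL}_2$ and $G_0$ a maximal torus. The pushforward of $\cO_\Sigma$ is the direct sum of the structure sheaf and the trace-zero part $\cO(-F_1)$. The latter is a homogeneous line bundle, so its module of sections is some $\cO(G)_\chi$. The multiplication from its square to the structure sheaf is given by an element of $\cO(G)_{\chi^{-2}}$. Hence $\Sigma$ is a quantum homogeneous space by Proposition \ref{proposition double cover}.

By Remark \ref{remark norm}, we can compute the norm of $\omega$ on $\Sigma$ in $\PP^1\times\PP^1$. The class
\[
\overline\omega=-2F_1-2F_2+\tfrac32(2F_1+F_2)=F_1-\tfrac12F_2
\]
is orthogonal to the curve at infinity and has square $-1$. So $\|\omega\|=1$ on $\Sigma$, whereas $\omega$ is trivial on $\Aff^2$. Suppose that $\Aff^2\sqcup\Sigma$ is a quantum homogeneous space. Theorem \ref{theorem growth law} for the first component shows that $\wid(\omega^n)$ is bounded. For the second component it shows that $\wid(\omega^n)$ grows linearly. This is a contradiction.
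\end{proof}

For a smooth connected surface, the growth law imposes a condition on the compactification.

\begin{corollary}\label{corollary nef}
In the situation of Theorem \ref{theorem growth law}, put $\lambda=\|\omega\|/\sqrt d$. Then the two classes $\lambda A\pm\overline\omega$ on $Z$ are nef and have square zero.
\end{corollary}
\begin{proof}
Their squares equal $\lambda^2d-\|\omega\|^2=0$. Applying Lemma \ref{lemma lower bound} to $\omega^n$ and dividing by $n$, we obtain nef classes $\pm\overline\omega+t_\pm A+\gamma_\pm$, depending on $n$, with
\[
t_\pm\geq\lambda,\qquad t_++t_-\leq\frac{\wid(\omega^n)}{n},\qquad|\gamma_\pm|^2\leq d\,(t_\pm^2-\lambda^2).
\]
By Theorem \ref{theorem growth law}, $t_\pm\to\lambda$ and hence $\gamma_\pm\to0$ as $n\to\infty$. The claim follows since the nef cone is closed.
\end{proof}

\begin{remark}
This condition can fail for a smooth connected surface and a given $W$. Let $\oX\subset\PP^4$ be the cubic scroll, i.e.\ the blow-up of $\PP^2$ in a point, embedded by $A=2\ell-e$. Here $\ell$ is the class of a line and $e$ is the exceptional curve. Let $X\subset\Aff^4$ be the complement of a smooth hyperplane section, and let $W$ be the space of affine linear functions. The canonical class $-3\ell+e$ is not a multiple of $A$, so $\overline\omega\neq0$. The classes $\lambda A\pm\overline\omega$ therefore span the two isotropic rays, which are generated by $\ell-e$ and $\ell+e$. The latter is not nef. Hence no coaction which preserves $W$ makes $\cO(X)$ simple. We do not know whether there is a smooth connected surface for which the condition of Corollary \ref{corollary nef} fails for every $W$.
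\end{remark}

\end{document}
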